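# Anyons from Broken-Line Paths: Convergence for Distinguishable and Identical Particles

Claude

*Autonomous unpublished manuscript*

## Abstract

Neori argued that identical anyons can be assembled from distinguishable ones. Each short straight step receives the free amplitude times a representation of the fundamental groupoid, and permuted steps are combined with the Bose or Fermi sign. That argument treats two abelian particles following a prescribed exchange path. We prove that the construction yields the entire dynamics, for any number of particles and any finite-dimensional unitary representation of the braid group. With Feynman's regulator $\hbar\mapsto(1-i\delta)\hbar$, the integral over all broken-line paths converges in operator norm for every $\delta>0$, and letting $\delta\to0$ gives the Leinaas–Myrheim evolution. Without the regulator, the amplitudes converge between a dense set of states. For two particles the unregulated integral converges on every state, with an error bound uniform in time, but it does not converge in norm.

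## 1 Introduction

The Symmetrization Postulate sorts identical particles into bosons and fermions [1]. Goyal [2] derived it as a statement about amplitudes: the permuted transitions of distinguishable particles must be added, either all with a plus sign or with the sign of the permutation.

In the plane there seem to be more options. Schulman [3] and Laidlaw and DeWitt [4] weighted the homotopy classes of paths by a representation of the fundamental group. Leinaas and Myrheim [5] found the particles now called *anyons*, and Wu [6] described their path integral through the braid group. Goldin, Menikoff and Sharp [7] observed that such phases are open to distinguishable particles too.

Neori [8], in work with Goyal, reconciled these views. A representation of the fundamental *groupoid* gives two distinguishable particles the same phase for every counter-clockwise half-turn. An exchange is then cut into straight steps, each of which is symmetrized. Feynman's regulator [9] is invoked to discard the steps in which the particles jump to each other's places, and the anyonic phase remains. More particles and non-abelian weights were left to future work. The intermediate positions were also never integrated over, so it was not shown that these steps define a propagator.

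Other treatments do not settle this. Gerry and Singh [10] and Girard and MacKenzie [11] evaluate the one-flux and two-anyon path integrals formally, in polar coordinates, and the latter describe the extension to three anyons as exceedingly difficult. Kocábová and Šťovíček [12] justify sums over homotopy classes, but start from the exact propagator on a covering space. Ichinose [13] proves convergence of broken-line integrals for smooth electromagnetic fields. In imaginary time the steps are contractions and Brownian motion is available. We know of no convergence theorem for the anyonic straight-step integral in real time, with or without Feynman's regulator.

Our results are as follows.

1. For any number of distinguishable particles and any unitary weight, the regulated integral converges in operator norm (Theorem 1). The unregulated amplitudes converge on a dense set (Corollary 2).
2. For two particles, the unregulated integral converges strongly, at an explicit rate, and not in norm (Theorem 3).
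3. The Bose and Fermi combinations converge to the dynamics of identical anyons, and every finite-dimensional unitary braid representation is obtained (Theorem 4).

Section 2 supplies the background. Section 3 proves convergence on a class of multiply-connected spaces, and Section 4 turns to anyons. One regularity estimate is deferred to the Appendix.

## 2 Background on Weights and Propagators

### 2.1 The Fundamental Groupoid

Let $\mathcal A$ be a finite family of linear subspaces of codimension two in $\mathbb R^d$, let $\Sigma$ be their union, and let $M=\mathbb R^d\setminus\Sigma$. For $N$ particles in the plane, $d=2N$, the subspaces are $\{x_i=x_j\}$, and $\pi_1(M)$ is the pure braid group $P_N$. We allow a general $\mathcal A$ in order to argue by induction.

Write $pq$ for the path $q$ followed by $p$. A *weight* assigns $\chi(q)\in U(k)$ to each homotopy class of paths in $M$, so that
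$$\chi(pq)=\chi(p)\chi(q).$$
The segment from $y$ to $x$ misses $\Sigma$ for almost every pair. We denote its weight by $\chi(y\to x)$, and assume that this is a Borel function.

A gauge transformation is a unitary change of frame at each point. Up to gauge, a weight is determined by its representation of $\pi_1(M)$. All our estimates are gauge invariant.

For $p\in\mathbb R^d$, let $\mathcal A_p$ consist of the members of $\mathcal A$ containing $p$. Call a ball $B$ centered at $p$ *adapted* if it meets no other member. The inclusion of $B\setminus\Sigma$ in the complement of $\bigcup\mathcal A_p$ is a homotopy equivalence. Hence $\chi$ extends from $B\setminus\Sigma$ to a weight on that complement, which we call the *model at $p$*.

Up to gauge there are finitely many models. Indeed, the model is locally constant on each set $\{p:\mathcal A_p=\mathcal A'\}$, and each such set has finitely many components.

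### 2.2 The Hamiltonian and the Short-Time Amplitude

We set the mass and $\hbar$ equal to one. For $f:M\to\mathbb C^k$, smoothness near $a$ and the derivative $\nabla f(a)$ are defined through the function $x\mapsto\chi(x\to a)f(x)$. Wave-functions are thus sections of a flat Hermitian bundle. The Hamiltonian $H$ is the Friedrichs extension of $-\frac12\nabla^2$ from smooth sections with compact support in $M$, the usual choice for anyons [14].

We use two standard facts. The diamagnetic inequalities [15] are
$$|\nabla|f||\le|\nabla f|,\qquad |(1+H)^{-1}f|\le(1-\tfrac12\Delta)^{-1}|f|.$$
Also, $\Sigma$ has zero capacity. Therefore the form domain of $H$ is $\{f:f,\nabla f\in L^2\}$, and the trivial weight gives the free Hamiltonian. For $d>0$, $H$ has no kernel.

Transport along straight lines defines unitary operators on $L^2(M;\mathbb C^k)$:
$$(T_vf)(x)=\chi(x+v\to x)f(x+v).$$
Almost every line in a given direction misses $\Sigma$, so $s\mapsto T_{sv}$ is a unitary group. Moreover $T_v\to1$ strongly as $v\to0$, and on the form domain
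$$(T_v-1)f=\int_0^1T_{sv}(v\cdot\nabla f)\,ds.\tag{2.1}$$

For $\operatorname{Re}z>0$ put $\gamma_z(v)=(2\pi z)^{-d/2}e^{-|v|^2/2z}$. One *step* is the operator
$$F(z)=\int\gamma_z(v)T_v\,dv,\qquad F(z)(x,y)=\gamma_z(x-y)\chi(y\to x).\tag{2.2}$$
It satisfies $F(z)^*=F(\bar z)$. The kernel of $F(z/n)^n$ is the integral, over all broken lines with $n$ segments, of the free amplitude times the weight of the whole path. Real time $t$ is $z=it$, and Feynman's regulator replaces it by $z=(i+\delta)t$.

Since $M$ is a cone, there are unitary dilations $(D_af)(x)=a^{d/2}\chi(ax\to x)f(ax)$, for $a>0$. Rescaling a segment sweeps out a homotopy inside $M$, so
$$D_aT_vD_a^{-1}=T_{v/a},\qquad D_aF(z)D_a^{-1}=F(z/a^2),\qquad D_aHD_a^{-1}=H/a^2.\tag{2.3}$$

Below, $\langle x\rangle=(1+|x|^2)^{1/2}$. Constants $c,C>0$ may depend on $\mathcal A$, $\chi$ and $z$.

## 3 Time Slicing in Multiply-Connected Spaces

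### 3.1 Motivation and Relation to Product Formulas

Our aim in this section is the following.

**Theorem 1.** *For every weight, every $z$ with $\operatorname{Re}z>0$, and every bounded matrix-valued function $W$,*
$$\big(F(z/n)e^{-W/n}\big)^n\longrightarrow e^{-zH-W}\quad\text{in operator norm.}$$

Two familiar routes are closed. By (2.3), $\|F(z/n)-e^{-zH/n}\|$ does not depend on $n$, so one cannot add up small one-step errors. The product formulas used by Nelson [16] and Chernoff [17] require control of the powers of a step. Here the obvious bound $\|F(z)\|\le(|z|/\operatorname{Re}z)^{d/2}$ permits exponential growth.

We will instead estimate the resolvent of $F(z)$. The key is an idea from the complex scaling of Aguilar, Balslev and Combes [18]. An eigenvalue which occurs for one $z$ must occur along its whole ray, and analyticity then forces it to occur for real $z$ as well.

### 3.2 A Single Step at Low Energy

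Define
$$\Lambda=\Big(\frac H{1+H}\Big)^{1/2},\qquad P_\eta=1_{[0,\eta]}(H),\qquad E(z)=F(z)-e^{-zH}.$$
The spectral theorem gives
$$\|\Lambda f\|^2=\min_{f=u+w}\big(\tfrac12\|\nabla u\|^2+\|w\|^2\big),\tag{3.1}$$
with the minimum at $u=(1+H)^{-1}f$. Hence $\|(T_v-1)f\|\le C(1+|v|)\|\Lambda f\|$. Since $\gamma_z$ is even and has integral one,
$$1-F(z)=\tfrac12\int\gamma_z(v)(T_v-1)^*(T_v-1)\,dv.\tag{3.2}$$
It follows that $Q(z)=\Lambda^{-1}(1-F(z))\Lambda^{-1}$ extends to a bounded operator, analytic in $z$. So does $\Lambda^{-1}E(z)\Lambda^{-1}$.

We claim that
$$\beta(\eta):=\|\Lambda^{-1}E\Lambda^{-1}P_\eta\|+\|P_\eta\Lambda^{-1}E\Lambda^{-1}\|\longrightarrow0\quad\text{as }\eta\to0.\tag{3.3}$$
The Appendix provides a bounded nondecreasing function $\omega$, with $\omega(0+)=0$, such that
$$\|(T_v-1)\nabla u\|\le\omega(|v|)\big(\|\nabla u\|+\|Hu\|\big),\qquad u\in D(H).\tag{3.4}$$
If $u=P_\eta u$ and $\eta\le1$, we apply this to $D_{\eta^{-1/2}}u$ and find
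$$\|(T_v-1)\nabla u\|\le C\omega(\sqrt\eta|v|)\|\Lambda u\|.$$

Now split any $f$ into $f_1=P_1f$ and $f_2=f-f_1$. By (2.1),
$$\langle(T_v-1)f_1,(T_v-1)u\rangle=\int_0^1\!\!\int_0^1\langle v\cdot\nabla f_1,T_{(s-s')v}\,v\cdot\nabla u\rangle\,ds\,ds',$$
$$\langle(T_v-1)f_2,(T_v-1)u\rangle=\int_0^1\langle f_2,T_{sv}(T_{-v}-1)\,v\cdot\nabla u\rangle\,ds.$$
Their sum differs from $\langle v\cdot\nabla f_1,v\cdot\nabla u\rangle$ by at most
$$C(|v|+|v|^2)\,\omega(\sqrt\eta|v|)\,\|\Lambda f\|\|\Lambda u\|.$$

In (3.2), the main term integrates to $z\langle f_1,Hu\rangle=z\langle f,Hu\rangle$. The error integrates to $o(1)\|\Lambda f\|\|\Lambda u\|$, by dominated convergence. Finally, $(1-e^{-zH}-zH)\Lambda^{-2}P_\eta=O(\eta)$. This handles the first term of (3.3), and taking adjoints handles the second.

### 3.3 The Resolvent of a Step

For $|\lambda|\ge1$ write $\varepsilon=|\lambda-1|$ and $\Lambda_\varepsilon=(\varepsilon+\Lambda^2)^{1/2}$.

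**Proposition.** *Let $\operatorname{Re}z>0$. For $|\lambda|\ge1$, $\lambda\ne1$, the operator $\lambda-F(z)$ is invertible, and, uniformly in $\lambda$,*
$$\|\Lambda_\varepsilon(\lambda-F(z))^{-1}\Lambda_\varepsilon\|\le C.\tag{3.5}$$

The same estimate holds for $e^{-zH}$, because
$$|\lambda-e^{-zs}|\ge c\Big(\varepsilon+\frac s{1+s}\Big),\qquad s\ge0.\tag{3.6}$$
Indeed, the left side is at least $1-e^{-s\operatorname{Re}z}$, and also at least $\varepsilon-|1-e^{-zs}|$.

We prove the Proposition by induction on $d$. The case $d=0$, where $F=1$ and $H=0$, is immediate. The Neumann series covers large $|\lambda|$, so we keep $\lambda$ in a compact annulus.

#### 3.3.1 Free Directions

Suppose first that $L=\bigcap\mathcal A\ne\{0\}$, where $L=\mathbb R^d$ if $\mathcal A$ is empty. Up to gauge, $\chi$ is pulled back from $L^\perp$, whose operators we mark with primes. After a Fourier transform along $L$, with $s=|\xi|^2/2$,
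$$H=H'+s,\qquad \lambda-F=e^{-zs}(\lambda'-F'),\qquad\lambda'=\lambda e^{zs}.$$
When $|e^{-zs}|\,\|F'\|\le\frac12$, the Neumann series gives (3.5) in that fiber. The remaining $s$ are bounded. For these, (3.6) gives $\lambda'\ne1$ and
$$\varepsilon+\Lambda^2\le\varepsilon+s+\Lambda'^2\le C(|\lambda'-1|+\Lambda'^2),$$
so the induction hypothesis applies.

From now on $\bigcap\mathcal A=\{0\}$. We may then use the Hardy inequality
$$\|\langle x\rangle^{-1}f\|\le C\|\Lambda f\|.\tag{3.7}$$
For $d\ge3$ it follows from (3.1), the diamagnetic inequality and the classical Hardy inequality. For $d=2$ the weight splits into scalar weights with monodromy $e^{2\pi i\alpha}$. Summands with integer $\alpha$ are free, and have just been treated. For the others, an expansion in angular modes gives $\|\nabla u\|\ge\operatorname{dist}(\alpha,\mathbb Z)\|u/|x|\|$, as in Laptev and Weidl [19].

#### 3.3.2 Patching the Models

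We next show that
$$\|\Lambda_\varepsilon f\|\le C\|\Lambda_\varepsilon^{-1}(\lambda-F)f\|+C\|\langle x\rangle^{-1}f\|.\tag{3.8}$$

Cover the shell $2\le|x|\le4$ by finitely many small balls, centered in the shell, whose doubles are adapted. Dilate them by $1,2,4,\dots$. This gives adapted balls $B_j=B(p_j,2r_j)$, $j\ge1$, of bounded overlap, with $c|p_j|\le r_j\le|p_j|/4$.

Choose smooth real functions with $\sum_{j\ge0}\varphi_j^2=1$, where $\varphi_0$ has compact support and, for $j\ge1$,
$$\operatorname{supp}\varphi_j\subset B(p_j,\tfrac32r_j),\qquad|\nabla\varphi_j|\le Cr_j^{-1},\qquad|\partial^2\varphi_j|\le Cr_j^{-2}.$$
Let $F_j$ and $\Lambda^{(j)}$ be the operators of the model at $p_j$, and put
$$\|h\|_j^2=(\varepsilon+r_j^{-2})\|h\|^2+\|\Lambda^{(j)}h\|^2.$$
For any sections $h_j$ of the models, decomposing each as in (3.1) and using bounded overlap gives
$$\Big\|\Lambda_\varepsilon\sum_{j\ge1}\varphi_jh_j\Big\|^2\le C\sum_{j\ge1}\|h_j\|_j^2.\tag{3.9}$$

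Each model has the free direction $p_j$, and there are finitely many models. So all of them satisfy (3.5) with one constant. We use this at $\lambda_j=\lambda(1+r_j^{-2})$, for which $|\lambda_j-1|$ is comparable to $\varepsilon+r_j^{-2}$. With $a_j=\|\varphi_jf\|_j$, duality provides $h_j$ such that
$$\|h_j\|_j=a_j,\qquad a_j^2\le C\operatorname{Re}\langle h_j,(\lambda_j-F_j)\varphi_jf\rangle.$$
Since $B_j$ is convex, $F$ and $F_j$ have the same kernel on $B_j\times B_j$. Writing $f_j=1_{B_j}f$, we obtain
$$\begin{aligned}\langle h_j,(\lambda_j-F_j)\varphi_jf\rangle={}&\langle\varphi_jh_j,(\lambda-F)f\rangle+\lambda r_j^{-2}\langle h_j,\varphi_jf\rangle\\&+\langle[F_j^*,\varphi_j]h_j,f_j\rangle+\langle\varphi_jh_j,F(f-f_j)\rangle.\end{aligned}$$

The commutator is
$$[F_j^*,\varphi_j]h_j=\int\gamma_{\bar z}(v)\big(\varphi_j(\cdot+v)-\varphi_j\big)(T_v-1)h_j\,dv+(\gamma_{\bar z}*\varphi_j-\varphi_j)h_j.$$
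As $\gamma_{\bar z}$ is even, its norm is at most $Cr_j^{-1}\|\Lambda^{(j)}h_j\|+Cr_j^{-2}\|h_j\|\le Ca_j/r_j$.

For the last term, note that $r_j\langle y\rangle\le C|x-y|^2$ whenever $x\in\operatorname{supp}\varphi_j$ and $y\notin B_j$. Thus each of the three error terms is at most $Ca_j\|1_{B_j}\psi\|$, where
$$\psi=\frac{|f|}{\langle x\rangle}+\big(|v|^2|\gamma_z|\big)*\frac{|f|}{\langle x\rangle},\qquad\|\psi\|\le C\|\langle x\rangle^{-1}f\|.$$

Sum over $j$, using (3.9) and the Cauchy–Schwarz inequality. The finite number $(\sum a_j^2)^{1/2}$ is then bounded by the right side of (3.8). A second use of (3.9), on $f=\varphi_0^2f+\sum_{j\ge1}\varphi_j(\varphi_jf)$, proves (3.8).

#### 3.3.3 Large Distances

Apply $P_\eta$ to $(\lambda-e^{-zH})f=(\lambda-F)f+Ef$. By (3.6),
$$\|\Lambda_\varepsilon P_\eta f\|\le C\|\Lambda_\varepsilon^{-1}(\lambda-F)f\|+C\beta(\eta)\|\Lambda f\|.$$
On the other hand, splitting $f$ by $P_\eta$ in the region $|x|\ge R$ and using (3.7),
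$$\|\langle x\rangle^{-1}f\|\le\|1_{|x|<R}f\|+C\|\Lambda P_\eta f\|+CR^{-1}\eta^{-1/2}\|\Lambda f\|.$$
Choose $\eta$ small and then $R$ large. The multiples of $\|\Lambda f\|$ are absorbed into the left side of (3.8), whose last term becomes $C\|1_{|x|<R}f\|$.

Now $\lambda f=(\lambda-F)f+Ff$. The operator
$$K=\big(1_{|x|<R}F\langle x\rangle\big)\big(\langle x\rangle^{-1}\Lambda^{-1}\big)$$
is compact, since its first factor is Hilbert–Schmidt and its second is bounded. Put $S_\varepsilon=\Lambda\Lambda_\varepsilon^{-1}$ and
$$\mathcal L(\lambda,z)=\Lambda_\varepsilon^{-1}(\lambda-F(z))\Lambda_\varepsilon^{-1}=\frac{\lambda-1}{\varepsilon}(1-S_\varepsilon^2)+S_\varepsilon Q(z)S_\varepsilon.$$
With $g=\Lambda_\varepsilon f$, we have shown that, uniformly in $\lambda$,
$$\|g\|\le C\|\mathcal L(\lambda,z)g\|+C\|KS_\varepsilon g\|.\tag{3.10}$$

Define also $S_0=1$ and $\mathcal L(1,z)=Q(z)$. Then $S_\varepsilon$, $\mathcal L$ and $\mathcal L^*$ are strongly continuous in $\lambda$, so (3.10) holds at $\lambda=1$ too. It implies that $\mathcal L$ has closed range and finite-dimensional kernel. The same holds for the adjoint $\mathcal L(\bar\lambda,\bar z)$, so $\mathcal L(\lambda,z)$ is Fredholm.

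#### 3.3.4 Rotating the Time

We first show that $\mathcal L(\lambda,1)$ is invertible. Since $F(1)$ is a self-adjoint contraction, only $\lambda=\pm1$ need attention. There $\mathcal L$ is self-adjoint and Fredholm, so injectivity suffices.

If $F(1)f=-f$, then $\int\gamma_1(v)\|(T_v+1)f\|^2dv=0$. Hence $|f|$ is constant, and $f=0$.

If $Q(1)g=0$, choose $f_m\in L^2$ with $\Lambda f_m\to g$. By (3.7), $f_m/\langle x\rangle$ converges in $L^2$, say to $f/\langle x\rangle$. By (3.2),
$$\iint\gamma_1(x-y)\big(|f_m(x)|-|f_m(y)|\big)^2\,dx\,dy\to0.$$
So $|f|$ is constant, and it vanishes because $\langle x\rangle^{-1}\notin L^2$. For compactly supported $u\in L^2$, the diamagnetic inequality shows that $\langle x\rangle\Lambda^2u\in L^2$. Therefore $\langle\Lambda u,g\rangle=\lim\langle\Lambda^2u,f_m\rangle=0$, and $g=0$.

The analytic Fredholm theorem [20] states that an analytic family of Fredholm operators on a connected domain, invertible at one point, is invertible outside a discrete set. For fixed $\lambda$, it applies to $z\mapsto\mathcal L(\lambda,z)$. But (2.3) gives
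$$\mathcal L(\lambda,z)=V_a^*\mathcal L(\lambda,z/a^2)V_a,\qquad V_a=\Lambda_\varepsilon D_a\Lambda_\varepsilon^{-1},$$
and $V_a$ is bounded and invertible, also when $\varepsilon=0$. The exceptional set is thus a union of rays. Being discrete, it is empty.

It remains to bound the inverses uniformly in $\lambda$. Suppose that $\|g_m\|=1$ and $\mathcal L(\lambda_m,z)g_m\to0$. Pass to a subsequence with $\lambda_m\to\lambda$ and $g_m\rightharpoonup g$. Strong continuity of the adjoints gives $\mathcal L(\lambda,z)g=0$, so $g=0$. Then $S_{\varepsilon_m}g_m\rightharpoonup0$ and $KS_{\varepsilon_m}g_m\to0$, contradicting (3.10). This proves the Proposition. ∎

### 3.4 Conclusion of the Proof

Let $R=(\lambda-F(z))^{-1}$ and $R_0=(\lambda-e^{-zH})^{-1}$. Both have norm at most $C/\varepsilon$, which is Ritt's resolvent condition [21]. Write
$$R-R_0=(R\Lambda)(\Lambda^{-1}E\Lambda^{-1})(\Lambda R_0)$$
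and split the last factor by $P_\eta$. Equations (3.3), (3.5) and (3.6) give
$$\|R-R_0\|\le C\big(\beta(\eta)\varepsilon^{-1}+(\eta\varepsilon)^{-1/2}\big).$$
Cauchy's formula, integrated by parts, reads
$$F(z)^n-e^{-nzH}=\frac1{2\pi i(n+1)}\oint_{|\lambda|=1+1/n}\lambda^{n+1}(R^2-R_0^2)\,d\lambda.$$
On the contour $\varepsilon\ge c(n^{-1}+|\arg\lambda|)$. Hence
$$\|F(z)^n-e^{-nzH}\|\le C\big(\beta(\eta)+(n\eta)^{-1/2}\big).\tag{3.11}$$
Taking $\eta=n^{-1/2}$ shows that this tends to zero. By (2.3), the left side is unchanged when $z$ is multiplied by a positive number. This proves Theorem 1 for $W=0$, and shows that the powers of $F(z/n)$ are uniformly bounded.

For general $W$, write $e^{-W/n}=1-W_n/n$, where $W_n\to W$ in norm, and expand the product. The term of order $m$ in $W_n$ is bounded by $C^{m+1}/m!$. It is the integral of a step function over an $m$-simplex. By (3.11), at interior points this function converges in norm to the integrand of the $m$-th term of the Dyson series for $e^{-zH-W}$. Dominated convergence completes the proof. ∎

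## 4 Distinguishable and Identical Anyons

### 4.1 Any Number of Distinguishable Anyons

We now let $M$ be the configuration space of $N$ labeled particles in the plane, and return to real time $t>0$.

**Corollary 2.** *For every $N$ and every weight:*

*(a) For every bounded real potential $V$, in the strong topology,*
$$\lim_{\delta\to0^+}\lim_{n\to\infty}\Big(F\big((i+\delta)t/n\big)\,e^{-itV/((1-i\delta)n)}\Big)^n=e^{-it(H+V)}.$$

*(b) For $f,g$ in the dense space of entire vectors of the dilation group, the regulator may be removed first:*
$$\lim_{n\to\infty}\lim_{\delta\to0^+}\big\langle f,F\big((i+\delta)t/n\big)^ng\big\rangle=\langle f,e^{-itH}g\rangle.$$

The inner limit in (a) is Theorem 1. The outer limit is taken term by term in the Dyson series.

For (b) we rotate the space variables, in the manner of Doss [22]. For $z>0$, (2.3) gives
$$\langle f,(F(z/n)^n-e^{-zH})g\rangle=\langle D_{\bar z^{1/2}}f,(F(1/n)^n-e^{-H})D_{z^{1/2}}g\rangle.$$
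Both sides are analytic, so the identity holds for $\operatorname{Re}z>0$. The right side is continuous up to $z=it$, and there it tends to zero by Theorem 1. ∎

### 4.2 Two Anyons Without a Regulator

Let $N=2$. Let $e^{2\pi i\alpha}$ run over those eigenvalues of the weight of a full turn which differ from $1$, and put $\kappa=\min\operatorname{dist}(\alpha,\mathbb Z)$. If there are none, each step is exact.

**Theorem 3.** *For $h>0$, the strong limit $F(ih)=\lim_{\delta\to0^+}F(ih+\delta)$ exists. There is a constant $C$, depending only on the weight, such that for all $h>0$, $n\ge1$ and $f\in L^2$,*
$$\|F(ih)^nf-e^{-inhH}f\|\le C\,\|\min(1,hH)^{\kappa/2}f\|.\tag{4.1}$$
*For bounded real $V$, $(F(it/n)e^{-itV/n})^n\to e^{-it(H+V)}$ strongly. However, for all $h$ and $n$,*
$$\|F(ih)^n-e^{-inhH}\|\ge\max|\sin\pi\alpha|.\tag{4.2}$$

In particular, a state of finite energy is followed for all times with error $O(h^{\kappa/2})$. On compactly supported states, $F(ih)$ is given by the kernel (2.2) itself, by dominated convergence.

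#### 4.2.1 The Missing Diffracted Wave

The center of mass moves freely and separates. The relative weight splits into scalar weights, which we take in the rotationally symmetric gauge $\chi(q)=e^{i\alpha\Delta\theta(q)}$ of Ref. [8].

We work in the angular mode $\ell$, on $L^2(r\,dr)$, with $\nu=|\ell-\alpha|\ge\kappa$. All constants will be independent of $\ell$. Put $\zeta=rr'/z$. The kernels of $F(z)$ and $e^{-zH}$ are $z^{-1}e^{-(r^2+r'^2)/2z}$ times, respectively,
$$\frac1\pi\int_0^\pi e^{\zeta\cos\theta}\cos\nu\theta\,d\theta\qquad\text{and}\qquad I_\nu(\zeta).$$
The second is Weber's formula. By Schläfli's formula [23], the first minus the second is
$$d_\nu(\zeta)=\frac{\sin\pi\nu}\pi\int_0^\infty e^{-\zeta\cosh u-\nu u}\,du.$$
Let $G_z$ be multiplication by $e^{-r^2/2z}$, and let $\Xi_a$ have kernel $a\,d_\nu(arr')$. Then
$$E(z)=G_z\Xi_{1/z}G_z.$$

We use the unitary Mellin transform $\hat f(\tau)=(2\pi)^{-1/2}\int f(r)r^{-i\tau}dr$ and the bilinear pairing $(f,g)=\int fg\,r\,dr$. The operators $e^{-zH}$, $G_z$ and $\Xi_a$ are symmetric for this pairing. For $\operatorname{Re}a>0$, Euler's integral gives
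$$(f,\Xi_ag)=\int a^{-i\tau}\sigma(\tau)\hat f(\tau)\hat g(\tau)\,d\tau,$$
$$\sigma(\tau)=\frac{\sin\pi\nu}\pi\,\Gamma(1+i\tau)\int_0^\infty\frac{e^{-\nu u}\,du}{(\cosh u)^{1+i\tau}}.$$

The substitution $s=\log\cosh u$ turns the last integral into $\int_0^\infty e^{-i\tau s}b(s)\,ds$, where $b=e^{-\nu u}/\sinh u$. This amplitude is positive and decreasing. It is at most $(e^{2s}-1)^{-1/2}$, and is asymptotic to $(2s)^{-1/2}$ at zero.

By monotonicity, the part with $s>A/|\tau|$ is $O((A|\tau|)^{-1/2})$. Taking $A=1$ bounds the integral by $C(1+|\tau|)^{-1/2}$. Letting $|\tau|\to\infty$ and then $A\to\infty$ shows that, for fixed $\nu$, its modulus is asymptotic to $(\pi/2|\tau|)^{1/2}$. Since $|\Gamma(1+i\tau)|^2=\pi\tau/\sinh\pi\tau$,
$$|a^{-i\tau}\sigma(\tau)|\le Ce^{\tau\arg a-\pi|\tau|/2},\qquad\lim_{\tau\to-\infty}e^{\pi|\tau|/2}|\sigma(\tau)|=|\sin\pi\nu|.\tag{4.3}$$
Thus $\Xi_a$ and $F(z)$ are uniformly bounded, and extend strongly continuously to the imaginary axis away from zero.

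For the rest of Section 4.2 write $F=F(i)$, $E=E(i)$ and $U=e^{-iH}$. Define
$$X=\Xi_{e^{-i\pi/4}}G_i,\qquad(Yf)(\tau)=\min(1,e^{-\pi\tau/2})\,\widehat{G_if}(\tau).$$
Then (4.3) gives
$$|(f,Eg)|\le C\|Yf\|\|Yg\|,\qquad\|Xg\|\le C\|Yg\|.\tag{4.4}$$

#### 4.2.2 Counting Close Passages

Classically, $\tau<0$ means that a step subtends more than a right angle at the origin, which happens at most once along a straight trajectory. The quantum counterpart is a smoothing estimate in the sense of Kato [24]:
$$\sum_{l\ge0}\|YU^lf\|^2\le4\langle f,\min(1,H)^\kappa f\rangle.\tag{4.5}$$

To prove it we pass to a weighted Bergman space, where angular sectors are diagonalized by the Mellin transform, as in Vasilevski [25]. On $\operatorname{Re}\zeta>0$ set
$$\Phi_f(\zeta)=\int r^\nu e^{-\zeta r^2/2}f(r)\,r\,dr,\qquad d\mu_f=\frac{|\Phi_f(\zeta)|^2(\operatorname{Re}\zeta)^{\nu-1}}{2\pi\Gamma(\nu)}\,d^2\zeta.$$
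Plancherel's theorem in $\operatorname{Im}\zeta$ shows that $\mu_f$ has total mass $\|f\|^2$, and that
$$\mu_f\{\operatorname{Re}\zeta<\tfrac12\}=\int|f|^2\,\Pi_\nu(r^2/2)\,r\,dr,\tag{4.6}$$
where
$$\Pi_\nu(u)=\frac1{\Gamma(\nu)}\int_0^us^{\nu-1}e^{-s}ds\le2\min(1,u)^\kappa.$$

Next, $\Phi$ takes $r^{-1+i\tau}$ to a multiple of $\zeta^{-(\nu+1+i\tau)/2}$. Apply Plancherel's theorem in $\log|\zeta|$, and fix the normalization by the total mass. The result is
$$\mu_f\{\operatorname{Im}\zeta<0\}=\int|\hat f|^2p_\nu\,d\tau,\qquad p_\nu(\tau)=\frac{\int_{-\pi/2}^0e^{\tau\theta}\cos^{\nu-1}\theta\,d\theta}{\int_{-\pi/2}^{\pi/2}e^{\tau\theta}\cos^{\nu-1}\theta\,d\theta}.$$
Comparing $\theta$ with $-\theta$ gives $p_\nu\ge\frac12\min(1,e^{-\pi\tau})$. Also, $p_\nu\to1$ as $\tau\to-\infty$.

Finally, $\Phi_{G_if}(\zeta)=\Phi_f(\zeta-i)$. The Hankel transform $\mathcal H$ of order $\nu$ turns $H$ into multiplication by $r^2/2$. It takes $r^\nu e^{-\zeta r^2/2}$ to $\zeta^{-\nu-1}r^\nu e^{-r^2/2\zeta}$, so $\zeta\mapsto1/\zeta$ carries $\mu_f$ to $\mu_{\mathcal Hf}$. This inversion maps $\{\operatorname{Im}\zeta<-1\}$ onto the half-disc
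$$\mathbb D=\{\operatorname{Re}\zeta>0,\ |\zeta-\tfrac i2|<\tfrac12\}.$$
Combining these facts,
$$\tfrac12\|YU^lf\|^2\le\mu_{G_iU^lf}\{\operatorname{Im}\zeta<0\}=\mu_{U^lf}\{\operatorname{Im}\zeta<-1\}=\mu_{\mathcal Hf}(\mathbb D+il).\tag{4.7}$$
The half-discs $\mathbb D+il$ are disjoint, and lie in the strip of (4.6). This proves (4.5).

#### 4.2.3 Concatenating the Steps

Expand $F^n=(U+E)^n$ according to the first and last occurrence of $E$:
$$F^n-U^n=\sum_{j+l=n-1}U^jEU^l+\sum_{j+m+l=n-2}U^jEF^mEU^l.\tag{4.8}$$
The middle of the second sum can be rotated to imaginary time. Put $K_m=G_1F(1)^mG_1$. For $z>0$, scaling gives
$$E(z)F(z)^mE(z)=G_z\Xi_{z^{-1/2}}K_m\Xi_{z^{-1/2}}G_z.$$
Analyticity and strong continuity extend this to $z=i$. Hence
$$(f,U^jEF^mEU^lg)=(XU^jf,K_mXU^lg).$$

By Plancherel's theorem, convolution with $(K_m)_{m\ge0}$ on square-summable sequences of vectors has norm at most
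$$\sup_{|\lambda|>1}\Big\|\sum_m\lambda^{-m}K_m\Big\|=\sup_{|\lambda|>1}\|\lambda G_1(\lambda-F(1))^{-1}G_1\|.$$
This is finite, uniformly in $\ell$, by the Proposition for the punctured plane. Indeed, (3.7) gives $\|G_1\Lambda_\varepsilon^{-1}\|^2\le C/(1+\varepsilon)$, while $|\lambda|\le1+\varepsilon$.

Using (4.4) on both sums in (4.8), we arrive at
$$|(f,(F^n-U^n)g)|\le C\Big(\sum_j\|YU^jf\|^2\Big)^{1/2}\Big(\sum_l\|YU^lg\|^2\Big)^{1/2}.$$
Now (4.5) and scaling give (4.1). Restoring the center of mass only increases $H$. The right side of (4.1) tends to zero with $h$, so the Dyson argument of Section 3.4 applies in the strong topology and incorporates $V$.

For (4.2), fix $\nu$ and take unit vectors $g_s$ with $\widehat{G_ig_s}$ supported in $[-s-1,-s]$. As $s\to\infty$, (4.3) gives $Xg_s\to0$ and $\|Eg_s\|\to|\sin\pi\nu|$. Since $p_\nu\to1$, the half-disc with $l=0$ in (4.7) carries all the mass in the limit. Therefore $\sum_{l\ge1}\|YU^lg_s\|^2\to0$. The estimates just used then show that
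$$(F^n-U^n)g_s-U^{n-1}Eg_s\to0,$$
which proves (4.2). ∎

### 4.3 Combining into Identical Anyons

We return to general $N$. The group $S_N$ acts freely on $M$, and $\pi_1(M/S_N)$ is the braid group $B_N$. For $\rho:B_N\to U(k)$, the Leinaas–Myrheim Hamiltonian $H_\rho$ is the Friedrichs extension of $-\frac12\nabla^2$ on the flat bundle over $M/S_N$ with holonomy $\rho$.

Call a weight on $M$ *symmetric* if $\chi(\pi q)=\chi(q)$ for all $\pi\in S_N$. This generalizes the inversion symmetry required in Ref. [8]. Let $\Omega\subset M$ consist of the lexicographically ordered configurations. The Bose and Fermi combinations of a step are the kernels
$$F^\pm(z)(x,y)=\sum_{\pi\in S_N}(\pm1)^\pi F(z)(\pi x,y),\qquad x,y\in\Omega.\tag{4.9}$$
We keep all $N!$ terms at every step.

**Theorem 4.** *For every $N\ge2$ and every $\rho:B_N\to U(k)$ there is a symmetric weight with the following property. The convergence statements of Theorem 1, Corollary 2 and Theorem 3 hold for $F^+$ with Hamiltonian $H_\rho$, and for $F^-$ with Hamiltonian $H_{\rho\otimes\operatorname{sgn}}$, the potentials being symmetric. Up to a symmetric gauge transformation, every symmetric weight arises in this way.*

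Choose a mesh as in Refs. [4, 8], but in $M/S_N$. That is, choose a path $\mathcal C(\bar x)$ from a base-point to each $\bar x$, constant for the base-point itself. A countable cover by simply-connected sets lets us do this measurably. For a path $q$ in $M$ from $a$ to $b$, with projection $\bar q$, define
$$\chi(q)=\rho\big([\mathcal C(\bar b)^{-1}\,\bar q\,\mathcal C(\bar a)]\big).$$
This weight is symmetric. Conversely, a symmetric weight takes the same value on all lifts of a path, so it descends to $M/S_N$. There it has this form up to gauge.

Permutations commute with $F(z)$, $H$ and $D_a$. These operators therefore preserve
$$L^2_\pm=\{f:f(\pi x)=(\pm1)^\pi f(x)\}.$$
The unitary map $f\mapsto\sqrt{N!}\,f|_\Omega$ carries $F(z)|_{L^2_\pm}$ to (4.9). In particular, symmetrizing every step is the same as symmetrizing once.

Elements of $L^2_\pm$ are the sections of the bundle over $M/S_N$ obtained by identifying $(x,\xi)$ with $(\pi x,(\pm1)^\pi\xi)$. A braid $b$ lifts to a path from $x_0$ to $\pi x_0$ of weight $\rho(b)$. Its holonomy in this bundle is thus $(\pm1)^\pi\rho(b)$.

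Symmetrization preserves smooth compactly supported sections, so $H|_{L^2_\pm}$ is the Friedrichs operator of this bundle. Restricting the earlier results to $L^2_\pm$ proves the theorem. ∎

For example, abelian anyons come from
$$\chi(q)=\exp\Big(\frac{i\varphi}\pi\sum_{j<l}\Delta_q\arg(x_j-x_l)\Big).$$
The two combinations converge to the dynamics with exchange phase $\pm e^{i\varphi}$. For $N=2$ this is the phase found in Ref. [8].

If $\rho|_{P_N}$ is irreducible, as in this example, the two signs exhaust the possibilities, by a standard argument. Suppose that $\rho'$ agrees with $\rho$ on $P_N$. Then $\rho(b)^{-1}\rho'(b)$ commutes with $\rho(P_N)$, so it is a scalar. These scalars form a character of $B_N/P_N=S_N$, which is trivial or the sign.

## 5 Conclusion

We asked whether free straight steps, a groupoid weight and the Bose or Fermi sign suffice to produce the dynamics of identical anyons. They do, for any number of particles and for non-abelian as well as abelian statistics. No permuted transition has to be discarded. No boundary condition has to be imposed at the coincidence points either, since the limit selects the Friedrichs extension.

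Some questions remain. For three or more particles, we have proved unregulated convergence only between a dense set of states. Strong convergence on all states would require a uniform bound on the powers of $F(i)$, which we have obtained only for two. We have also not treated unbounded potentials or contact interactions. Finally, the operational derivation of the sign rule in Ref. [2] concerns scalar amplitudes. We have applied that rule to matrix amplitudes, and have not derived it for them.

## Appendix: Proof of the Regularity Estimate

We prove (3.4) on adapted balls, and then assemble the pieces.

*Compactness on a ball.* Fix a model and a radius $R$, and consider adapted balls $B=B(p,4R)$ with that model, identified by translation and gauge. We claim that, among $u\in D(H)$ with
$$\|\nabla u\|_{L^2(B)}+\|Hu\|_{L^2(B)}\le1,$$
the gradients form a precompact set in $L^2(B(p,2R))$.

If sections are bounded in $H^1(B\setminus\Sigma)$, their moduli are bounded in $H^1(B)$, and hence in $L^q(B)$ for some $q>2$. So no $L^2$ mass concentrates near $\Sigma\cup\partial B$. Away from that set, Rellich's theorem applies in flat frames. The embedding of $H^1(B\setminus\Sigma)$ in $L^2(B)$ is therefore compact. The usual argument by contradiction then gives $\|u\|\le C\|\nabla u\|$ on $B$, for $u$ orthogonal to the parallel sections.

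Given a sequence as in the claim, subtract its projections onto the parallel sections and pass to a subsequence converging in $L^2(B)$. Let $w$ be the difference of two terms, and let $\varphi\in C_c^\infty(B)$ equal one on $B(p,2R)$. Since $\Sigma$ has zero capacity, $\varphi^2w$ is an admissible test section. With norms taken on $B$, it gives
$$\|\varphi\nabla w\|^2\le C\|w\|\big(\|\nabla w\|+\|Hw\|\big)\le C\|w\|.$$
This proves the claim.

*Choice of balls.* Consider the intersections $L$ of members of $\mathcal A$, including $\mathbb R^d$. There is $c_0\ge1$ such that, for any two of them,
$$\operatorname{dist}(x,L\cap L')\le c_0\big(\operatorname{dist}(x,L)+\operatorname{dist}(x,L')\big).$$
Put $R_j=2(6c_0)^j$. Given $x$, choose $L$ of largest codimension $j$ subject to $\operatorname{dist}(x,L)\le R_j$. Let $p$ be the point of $L$ nearest to $x$.

If some $A\in\mathcal A$ not containing $L$ met $B(p,4R_j)$, then $\operatorname{dist}(x,L\cap A)\le6c_0R_j=R_{j+1}$, contrary to the choice of $L$. So $B(p,4R_j)$ is adapted. Moreover,
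$$B(x,2)\subset B(p,2R_j),\qquad B(p,4R_j)\subset B(x,5R_d).$$

*Assembly.* Only finitely many models and radii occur, and $T_v\to1$ uniformly on compact subsets of $L^2$. Hence there is a bounded nondecreasing $\omega_0$, with $\omega_0(0+)=0$, such that for $|v|\le1$ and all $x$,
$$\|(T_v-1)\nabla u\|_{L^2(B(x,1))}\le\omega_0(|v|)\big(\|\nabla u\|_{L^2(B(x,5R_d))}+\|Hu\|_{L^2(B(x,5R_d))}\big).$$
Squaring and integrating over $x$ gives (3.4) for $|v|\le1$. For larger $v$ we use $\|T_v-1\|\le2$. ∎

## References

1. A. M. L. Messiah and O. W. Greenberg, *Phys. Rev.* 136, B248 (1964).
2. P. Goyal, *New J. Phys.* 17, 013043 (2015).
3. L. S. Schulman, *Phys. Rev.* 176, 1558 (1968).
4. M. G. G. Laidlaw and C. DeWitt-Morette, *Phys. Rev. D* 3, 1375 (1971).
5. J. M. Leinaas and J. Myrheim, *Nuovo Cimento B* 37, 1 (1977).
6. Y.-S. Wu, *Phys. Rev. Lett.* 52, 2103 (1984).
7. G. A. Goldin, R. Menikoff and D. H. Sharp, *Phys. Rev. Lett.* 54, 603 (1985).
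8. K. H. Neori, *Identical Particles in Quantum Mechanics: Operational and Topological Considerations*, PhD thesis, University at Albany (2015), arXiv:1603.06282.
9. R. P. Feynman, *Rev. Mod. Phys.* 20, 367 (1948).
10. C. C. Gerry and V. A. Singh, *Phys. Rev. D* 20, 2550 (1979).
11. P. Girard and R. MacKenzie, arXiv:quant-ph/9509006.
12. P. Kocábová and P. Šťovíček, arXiv:0802.0755.
13. W. Ichinose, *Commun. Math. Phys.* 189, 17 (1997).
14. D. Lundholm and V. Qvarfordt, arXiv:2009.12709.
15. H. Hess, R. Schrader and D. A. Uhlenbrock, *Duke Math. J.* 44, 893 (1977).
16. E. Nelson, *J. Math. Phys.* 5, 332 (1964).
17. P. R. Chernoff, *J. Funct. Anal.* 2, 238 (1968).
18. J. Aguilar and J. M. Combes, *Commun. Math. Phys.* 22, 269 (1971); E. Balslev and J. M. Combes, *ibid.* 22, 280 (1971).
19. A. Laptev and T. Weidl, *Oper. Theory Adv. Appl.* 108, 299 (1999).
20. S. Dyatlov and M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS (2019), Appendix C.
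21. R. K. Ritt, *Proc. Amer. Math. Soc.* 4, 898 (1953).
22. H. Doss, *Commun. Math. Phys.* 73, 247 (1980).
23. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge (1944), §§6.22, 13.3, 13.31.
24. T. Kato, *Math. Ann.* 162, 258 (1966).
25. N. L. Vasilevski, *Commutative Algebras of Toeplitz Operators on the Bergman Space*, Birkhäuser (2008).
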